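# Scattering for the mass-energy double critical Klein–Gordon equation via double track profile decomposition

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the real Klein–Gordon equation $u_{tt}-\Delta u+u=f(u)$ in $H^1\times L^2(\mathbb R^d)$, $d\ge3$, where $f$ may be mass-critical at zero and energy-critical at infinity at the same time. Large data scattering was known between these two exponents and at either one of them. We prove it on the whole closed range, without symmetry assumptions: for all data if $f$ is defocusing, and inside an explicit potential well in general. For $f(u)=\pm|u|^{4/d}u+|u|^{4/(d-2)}u$ the depth of the well is optimal, and we obtain a scattering/blow-up dichotomy below it. The proof carries Luo's double track profile decomposition over to the Klein–Gordon flow and combines it with a counting argument for weak limits.

## 1. Introduction and main results

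We study the long time behaviour of real-valued solutions of
$$u_{tt}-\Delta u+u=f(u)\quad\text{in }\mathbb R\times\mathbb R^d,\qquad d\ge3,\tag{NLKG}$$
with data $(u_0,u_1)\in H^1\times L^2$. The model case is the double critical nonlinearity
$$f(u)=\mu_1|u|^{2_*-2}u+\mu_2|u|^{2^*-2}u,\qquad 2_*=2+\tfrac4d,\quad 2^*=2+\tfrac4{d-2},\quad \mu_j\in\{\pm1\}.\tag{1.1}$$
A term is focusing when its coefficient is positive. With $F(s)=\int_0^sf$, the flow conserves the energy and the momentum,
$$\mathcal E=\int\tfrac12(u_t^2+|\nabla u|^2+u^2)-F(u)\,dx,\qquad \mathcal P=-\int u_t\nabla u\,dx .$$

The equation is invariant under translations and Lorentz boosts. It has no scaling symmetry, but two scale-invariant equations arise from it as limits. Widely spread waves are governed by
$$iw_t+\Delta w+\nu|w|^{4/d}w=0,\tag{1.2}$$
and concentrated waves by
$$V_{tt}-\Delta V=b|V|^{4/(d-2)}V.\tag{1.3}$$
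Let $Q$ be the positive radial solution of $-\Delta Q+Q=Q^{2_*-1}$ in $H^1$. Put $W=(1+\frac{|x|^2}{d(d-2)})^{-(d-2)/2}$, and $W_b=b^{-(d-2)/4}W$ for $b>0$. We use the following two results.

**Theorem 1.1** (Dodson [10, 11]). *Let $w_0\in L^2$. If $\nu>0$, assume $\nu^{d/2}\|w_0\|_2^2<\|Q\|_2^2$. Then the solution of (1.2) is global, lies in $L^{2_*}(\mathbb R^{1+d})$, conserves mass, and scatters in $L^2$.*

**Theorem 1.2** ([1, 2, 20, 23] for $b<0$; [17], and [6] when $d\ge6$, for $b>0$). *Let $(V_0,V_1)\in\dot H^1\times L^2$ be real. If $b>0$, assume that its energy for (1.3) is less than $\frac1d\|\nabla W_b\|_2^2$ and that $\|\nabla V_0\|_2<\|\nabla W_b\|_2$. Then the solution of (1.3) is global, lies in $L^{2(d+1)/(d-2)}(\mathbb R^{1+d})$, conserves energy, and scatters in $\dot H^1\times L^2$.*

For (NLKG) with a defocusing power $|u|^{p-2}u$, scattering was proved by Brenner [5] and Ginibre and Velo [14] for $2_*<p<2^*$, and by Nakanishi [20] for $p=2^*$. Ibrahim, Masmoudi and Nakanishi [16] found the focusing threshold. They treat nonlinearities that grow strictly between the two exponents and satisfy a convexity condition, as well as the pure power $p=2^*$.

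The endpoint $p=2_*$ contains the large data problem for (1.2), as observed in [21]. It was settled by Killip, Stovall and Visan [18] for $d=2$, and by Cheng, Guo and Masaki [7] for the pure power in $d\ge3$. Guo and Shen [15] treated $f(u)=u^2$ in $d=4$ for radial data. None of these results allows both endpoint behaviours. To our knowledge, large data scattering for (1.1) was open for every choice of signs.

The Schrödinger equation with the nonlinearity (1.1) is better understood. Tao, Visan and Zhang [27] solved the defocusing case, and Cheng, Miao and Zhao [8] a radial mixed case. Luo [19] treated the three regimes with a focusing term by means of a *double track* profile decomposition. At each step of the extraction of profiles one compares the two critical space-time norms of the remainder and applies the inverse inequality belonging to the larger one. This idea is our starting point.

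### Main results

We assume throughout:

- **(F1)** $f\in C^1(\mathbb R)$, $f(0)=0$, and $|f'(s)|\lesssim|s|^{4/d}+|s|^{4/(d-2)}$.
- **(F2)** The limits $a_\pm=\lim_{s\to\pm0}\dfrac{f(s)}{|s|^{4/d}s}$ and $b=\lim_{|s|\to\infty}\dfrac{f(s)}{|s|^{4/(d-2)}s}$ exist.

The limits may have either sign or vanish, and $f$ need not be odd. Set
$$H(s)=\tfrac d4\big(sf(s)-2_*F(s)\big),\qquad H_+=\max(H,0),\qquad \Gamma=2F+2H_+,$$
$$\mathcal K(\phi)=\|\nabla\phi\|_2^2-\tfrac d2\int\big(\phi f(\phi)-2F(\phi)\big),\qquad \mathcal I(\phi)=\int\tfrac12\phi^2+H_+(\phi).$$
The threshold is
$$m=\inf\Big\{\mathcal I(\phi):\ \phi\in H^1\setminus\{0\},\ \|\nabla\phi\|_2^2\le\int\Gamma(\phi)\Big\},\tag{1.4}$$
with $\inf\emptyset=\infty$.

**Theorem 1.3.** *Let $d\ge3$, assume (F1), (F2) and $m>0$, and let $u$ be a maximal solution of (NLKG) with $\mathcal E<m$.*

*(i) If $\mathcal I(u_0)<m$, then $u$ is global and scatters in both time directions. Its norm in $L^{2(d+2)/d}\cap L^{2(d+1)/(d-2)}(\mathbb R^{1+d})$ is bounded in terms of $\mathcal E$.*

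*(ii) If $\mathcal I(u_0)\ge m$ and $H\ge0$ on $\mathbb R$, then $u$ blows up in finite time in both directions.*

**Proposition 1.4.** *(i) If $sf(s)\le2F(s)$ for all $s$, then $m=\infty$.*

*(ii) If $H\ge0$, then $m=\inf\{\mathcal E(\phi,0):\phi\ne0,\ \mathcal K(\phi)=0\}$. For data with $\mathcal E<m$, the condition $\mathcal I(u_0)<m$ is then equivalent to $\mathcal K(u_0)\ge0$.*

*(iii) If $F(s)\le C(|s|^{2_*}+H_+(s))$ for all $s$, then $m>0$. This holds whenever $b\neq0$, and for every finite sum of powers $|s|^{p-2}s$ with $2_*\le p\le2^*$ and real coefficients.*

For the model nonlinearity we obtain the following.

**Theorem 1.5.** *Let $d\ge3$ and let $f$ be given by (1.1).*

1. ***Defocusing-defocusing regime*** *($\mu_1=\mu_2=-1$). Every solution is global and scatters.*
2. ***Focusing-defocusing regime*** *($\mu_1=1$, $\mu_2=-1$). Every solution with $\mathcal E<\frac12\|Q\|_2^2$ and $\|u_0\|_2<\|Q\|_2$ is global and scatters.*
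3. ***Defocusing-focusing regime*** *($\mu_1=-1$, $\mu_2=1$). We have $m=\frac1d\|\nabla W\|_2^2$.*
4. ***Focusing-focusing regime*** *($\mu_1=\mu_2=1$). We have $0<m\le\min\{\frac12\|Q\|_2^2,\frac1d\|\nabla W\|_2^2\}$.*

*In regimes 3 and 4, a solution with $\mathcal E<m$ scatters if $\mathcal K(u_0)\ge0$ and blows up otherwise. In these regimes Theorem 1.3 (i) fails if $m$ is replaced by any larger number.*

**Remark 1.6.** By Proposition 1.4 (ii), Theorem 1.3 contains the dichotomies of [7, 16] for $d\ge3$, and it does not need the convexity condition of [16]. For $f(u)=u^2$ and $d=4$ we have $H=0$ and $m=\frac12\|Q\|_2^2$, so it also removes the radial assumption in [15].

**Remark 1.7.** We do not claim that the level in regime 2 is optimal. Complex-valued solutions are not covered, since their large scale limit is a Schrödinger system rather than (1.2).

### Roadmap for the scattering result

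We follow the scheme of Kenig and Merle [17]. Usually one attaches a nonlinear solution to each linear profile and shows that their sum is an approximate solution. Here the profiles belong to three different equations, $f'$ is merely continuous, and one limit equation appears only after averaging in time. We therefore avoid approximate solutions altogether.

Instead we cut the time axis into intervals carrying a fixed amount of scattering norm, in the spirit of Bourgain [4]. On each interval the double track decomposition produces a bubble. In the frame of a bubble, the exact solutions converge weakly to a solution of (NLKG), (1.2) or (1.3). The conservation laws of the limit show that the bubble is already present in the initial data. By orthogonality there are only finitely many inequivalent frames, so one frame is used infinitely often. This is impossible if the limit in that frame scatters.

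Weak limits of this kind go back to Bahouri and Gérard [1]. The Schrödinger limit appears in [7, 18, 21], and the Lorentz reduction and the virial argument in [16, 17, 18]. When $H\ge0$, the functional $\mathcal I$ is the functional $H_{d,-2}$ of [16].

### Outline of the paper

Section 2 contains the local theory and Section 3 the profile decomposition. Theorem 1.3 (i) is proved in Section 4, and the remaining statements in Section 5.

### 1.1. Notations and definitions

Let $q_0=2_*$, $q_1=\frac{2(d+1)}{d-1}$ and $q_2=\frac{2(d+1)}{d-2}$. On $I\times\mathbb R^d$ we use the spaces
$$X(I)=L^{q_0}\cap L^{q_2},\qquad S(I)=L^{q_0}\cap L^{q_1},\qquad N(I)=L^{q_0'}+L^{q_1'}.$$
An intersection carries the sum of the two norms. Note that $X\subset S$. We write
$$D=-i\nabla,\qquad U(t)=e^{-it\langle\nabla\rangle},\qquad \mathcal U\phi=\langle\nabla\rangle^{-1}U(t)\phi .$$

To a real function $u$ we associate $z=\langle\nabla\rangle u+iu_t$ and $Z(t)=U(-t)z(t)$. Thus $\|z\|_2^2=\|u\|_{H^1}^2+\|u_t\|_2^2$, and we also regard $\mathcal E$ as a function of $z$. Equation (NLKG) becomes
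$$Z(t)=Z(t_0)+i\int_{t_0}^tU(-s)f(u(s))\,ds,\qquad u=\operatorname{Re}\langle\nabla\rangle^{-1}z.\tag{1.5}$$

**Definition 1.8.** A *solution* on $I$ satisfies (1.5), with $z\in C(I;L^2)$ and $u\in X(J)$ for every compact $J\subset I$. A global solution *scatters* if $Z(t)$ converges in $L^2$ as $t\to\pm\infty$.

Put $\|z\|_{Y(I)}=\|z\|_{L^\infty_tH^{-1/2}}+\|\langle\nabla\rangle^{-1}z\|_{S(I)}$. Strichartz's estimate [24] and the Christ–Kiselev lemma [9] give, for $z_t=-i\langle\nabla\rangle z+ig$,
$$\|z\|_{Y(I)}\lesssim\|Z(t_0)\|_{H^{-1/2}}+\|g\|_{N(I)}.\tag{1.6}$$

For a translation-invariant norm $E$ and $\delta_hw=w(\cdot+h)-w$, $h\in\mathbb R^d$, we add half a derivative by setting
$$\|w\|_{BE}^2=\|w\|_E^2+\int_{|h|\le1}\|\delta_hw\|_E^2\,\frac{dh}{|h|^{d+1}}.$$
Then $BH^{-1/2}=L^2$, and (1.6) holds with $BY$, $L^2$, $BN$ in place of $Y$, $H^{-1/2}$, $N$. Let $P_M$, $M=1,2,4,\dots$, be the inhomogeneous Littlewood–Paley projections. We have the standard bound
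$$\sum_MM\|P_Mw\|_E^2\lesssim\|w\|_{BE}^2.\tag{1.7}$$

## 2. Local theory and stability

We begin with a refined Sobolev inequality in the manner of [13].

**Lemma 2.1.** *Let $\mathfrak s(w)=\sup_MM^{-(d-2)/2}\|P_Mw\|_{L^\infty(I\times\mathbb R^d)}$. Then*
$$\|w\|_{L^{q_2}(I\times\mathbb R^d)}^{q_2}\lesssim\|w\|_{BS(I)}^{q_1}\,\mathfrak s(w)^{q_2-q_1}.\tag{2.1}$$

*Proof.* Normalize $\mathfrak s(w)=1$. For $\mu>0$ let $R=c\mu^{2/(d-2)}$ with $c$ small. The frequencies $M\le R$ contribute at most $\mu/2$ to $|w|$. Hence
$$|\{|w|>\mu\}|\lesssim\mu^{-q_1}\Big(\sum_{M>R}\|P_Mw\|_{L^{q_1}}\Big)^{q_1}.$$
Integrate against $\mu^{q_2-1}d\mu$. Since $\mu^{q_2-q_1}\sim R^{q_1/2}$, Hardy's inequality bounds the result by $\sum_M(M^{1/2}\|P_Mw\|_{L^{q_1}})^{q_1}$. Now use (1.7) and $q_1\ge2$. ∎

Bernstein's inequality gives $\mathfrak s(w)\lesssim\|w\|_{L^\infty H^1}$. Therefore
$$\|\langle\nabla\rangle^{-1}z\|_X\lesssim\|z\|_{BY},\qquad\|\mathcal U\phi\|_{X(\mathbb R)}\lesssim\|\phi\|_2.\tag{2.2}$$
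Let $\varpi(r)=r^{4/d}+r^{4/(d-2)}$. By (F1) and Hölder's inequality,
$$\|f(u)-f(v)\|_N\lesssim\varpi(\|u\|_X+\|v\|_X)\|u-v\|_S,\qquad\|f(u)\|_{BN}\lesssim\varpi(\|u\|_X)\|u\|_{BS}.\tag{2.3}$$
The second bound follows from the first with $v=0$ and $v=u(\cdot+h)$.

**Lemma 2.2.** *Let $t_0\in\bar I\subset[-\infty,\infty]$. Suppose that $\|u\|_{X(I)}\le K$ and that (1.5) holds with $Z(t_0)\in L^2$. Then $u$ is a solution, $Z$ has limits in $L^2$ at both endpoints of $I$, and*
$$\|z\|_{BY(I)}+\|f(u)\|_{BN(I)}\le C(K)\|Z(t_0)\|_2.\tag{2.4}$$
*If $\tilde u$ satisfies the same assumptions, then*
$$\|z-\tilde z\|_{Y(I)}+\|f(u)-f(\tilde u)\|_{N(I)}\le C(K)\|Z(t_0)-\tilde Z(t_0)\|_{H^{-1/2}}.\tag{2.5}$$

*Proof.* Split $I$ into $O_K(1)$ intervals on which both $X$-norms are small. On each of them apply (1.6) and (2.3) to the difference. This proves (2.5). Taking $\tilde u=0$ and $\tilde u=u(\cdot+h)$ gives (2.4). Finally,
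$$\|Z(t)-Z(t')\|_2\lesssim\varpi(\|u\|_{X([t',t])})\|u\|_{BS(I)},$$
which yields continuity and the limits. ∎

**Lemma 2.3** (Small data theory). *For $A\geq1$ there is $\varepsilon>0$ such that, if $0\in I$, $\|z(0)\|_2\le A$ and $\|\mathcal Uz(0)\|_{BS(I)}\le\varepsilon$, there is a unique solution on $I$, and $\|u\|_{X(I)}\le1$.*

*Proof.* The set $\{u:\|u\|_{BS}\le2\varepsilon,\ \|u\|_{L^\infty H^1}\le2A\}$ is complete in the metric of $S$. By (2.1) its elements have $X$-norm $o(1)$ as $\varepsilon\to0$. By (1.6) and (2.3), the map defined by (1.5) is a contraction on this set. Uniqueness follows from (2.5). ∎

Thus every datum has a maximal solution, and the time of existence is uniform on compact subsets of $L^2$. Small data give global solutions. By Lemma 2.2, a maximal solution with finite $X$-norm in one time direction is global and scatters in that direction.

**Lemma 2.4** (Stability). *Let $u$ be a solution on $I\ni0$ with $K=\|u\|_{X(I)}<\infty$, and let $z_n(0)\to z(0)$ in $L^2$. Then $u_n$ exists on $I$ for large $n$, and $\|z_n-z\|_{BY(I)}\to0$.*

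*Proof.* Let $0\in I_n\subset I$ be intervals on which $u_n$ exists and $\|u_n\|_{X(I_n)}\le K+1$. By (2.5), $\|z_n-z\|_{Y(I_n)}\to0$, and the same holds after applying $\delta_h$. Also by (2.5),
$$\|\delta_h(z_n-z)\|_{Y(I_n)}\lesssim_K\|\delta_hz_n(0)\|_{H^{-1/2}}+\|\delta_hz(0)\|_{H^{-1/2}}.$$
The right side converges in $L^2(|h|^{-d-1}dh)$. Dominated convergence gives $\|z_n-z\|_{BY(I_n)}\to0$, so $\|u_n\|_{X(I_n)}\le K+o(1)$. A continuity argument now allows $I_n=I$. ∎

**Remark 2.5.** If $z(0)\in H^{1/2}$, then (2.5) applied to translates gives $\nabla u,u_t\in S$ locally in time. Since $f(u)\in N$, the conservation laws and the localized virial identity follow by mollification. Lemma 2.4 extends them to all solutions.

## 3. Double track profile decomposition

For a dyadic cube $C$ let $\widehat{\phi_C}=1_C\hat\phi$. The next lemma is a form of the known refined Strichartz estimates [3, 7, 12]. We include the argument.

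**Lemma 3.1.** *Let $R\in\mathbb N$ and $\operatorname{supp}\hat\phi\subset[-R,R)^d$. Put $\mathfrak c=\sup_C|C|^{-1/2}\|U(t)\phi_C\|_{L^\infty_{t,x}}$, where $C$ runs over dyadic cubes of side at most $1$. Then for some $\theta>0$,*
$$\|U(t)\phi\|_{L^{q_0}(\mathbb R^{1+d})}\lesssim_R\|\phi\|_2^{1-\theta}\,\mathfrak c^\theta .$$

*Proof.* We may assume that $\hat\phi$ is supported in one small dyadic cube. On it $\langle\xi\rangle$ is an elliptic phase after an affine change of variables. Let $p_0=q_0/2\in(1,2)$. Take a Whitney decomposition into pairs $C\sim C'$ of side $r$ whose distance is comparable to a large multiple of $r$. Almost orthogonality ([26, Lemma 6.1]; see the appendix of [12] for elliptic phases) gives
$$\|U\phi\|_{q_0}^{q_0}\lesssim\sum_{C\sim C'}\|U\phi_C\,U\phi_{C'}\|_{p_0}^{p_0}.$$
Tao's bilinear theorem [25], after parabolic rescaling, states that
$$\|U\phi_C\,U\phi_{C'}\|_p\lesssim r^{d-(d+2)/p}\|\phi_C\|_2\|\phi_{C'}\|_2\qquad\text{for }p>\tfrac{d+3}{d+1}.$$
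Fix $p\in(\frac{d+3}{d+1},p_0)$. Interpolating with the trivial $L^1\times L^1\to L^\infty$ bound, we may replace $\|\phi_C\|_2$ by $c_C=|C|^{1/2-1/s}\|\hat\phi\|_{L^s(C)}$ for some $s<2$.

We also have $\|U\phi_C\,U\phi_{C'}\|_\infty\le r^d\mathfrak c^2$. Since $dp_0=d+2$, each term of the sum is $\lesssim(c_Cc_{C'})^p\,\mathfrak c^{2(p_0-p)}$. Finally $\sum_Cc_C^{2p}\lesssim\|\phi\|_2^{2p}$ by [3, Theorem 1.3], because $s<2<2p$. ∎

A *frame* is a sequence $(t_n,x_n,\xi_n,\lambda_n)$ of one of the three types in the table below. We identify it with the unitary operators on $L^2$
$$T_n=U(-t_n)g_n,\qquad g_n\phi(x)=\lambda_n^{-d/2}e^{i\xi_n\cdot(x-x_n)}\phi\Big(\frac{x-x_n}{\lambda_n}\Big).$$
Each frame has a time scale $\sigma_n$ and a rescaled phase $\omega_n$. We write $v_n=\xi_n/\langle\xi_n\rangle$.

| type | parameters | $\sigma_n$ | $\omega_n(\eta)$ |
|---|---|---|---|
| $0$ | $\lambda_n\to0$, $\xi_n=0$ | $\lambda_n$ | $(\lambda_n^2+\lvert\eta\rvert^2)^{1/2}$ |
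| $1$ | $\lambda_n=1$, $\xi_n=0$ | $1$ | $\langle\eta\rangle$ |
| $\infty$ | $\lambda_n\to\infty$, $\xi_n\to\xi_\infty\in\mathbb R^d$ | $\lambda_n^2$ | $\lambda_n^2(\langle\xi_n+\eta/\lambda_n\rangle-\langle\xi_n\rangle)-\lambda_nv_n\cdot\eta$ |

Set $\tau=(t-t_n)/\sigma_n$, $y=(x-x_n-(t-t_n)v_n)/\lambda_n$, and
$$\vartheta_n=\lambda_n\xi_n\cdot y-\lambda_n^2\tau/\langle\xi_n\rangle\ \text{ in type }\infty,\qquad\vartheta_n=0\ \text{ otherwise.}$$
A direct computation gives
$$(U(t)T_n\phi)(x)=\lambda_n^{-d/2}e^{i\vartheta_n}\big(e^{-i\tau\omega_n(D)}\phi\big)(y).\tag{3.1}$$

The phases converge in $C^\infty_{\rm loc}(\mathbb R^d\setminus\{0\})$. The limit $\omega$ is $|\eta|$, $\langle\eta\rangle$, or $\frac1{2\gamma}(|\eta|^2-(v\cdot\eta)^2)$, respectively, where $\gamma=\langle\xi_\infty\rangle$ and $v=\xi_\infty/\gamma$. Its Hessian has rank at least $d-1$. Let $\mathcal D$ be the set of $\chi$ with $\hat\chi\in C_c^\infty(\mathbb R^d\setminus\{0\})$. By stationary phase, for $\chi\in\mathcal D$ and large $n$,
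$$\|e^{-i\tau\omega_n(D)}\chi\|_\infty\lesssim_\chi\langle\tau\rangle^{-(d-1)/2}.\tag{3.2}$$

Two frames are *orthogonal* if $T_n^{-1}T_n'\to0$ in the weak operator topology. They are *equivalent* if $T_n^{-1}T_n'$ converges strongly to a unitary operator.

**Lemma 3.2.** *Along a subsequence, any two frames are orthogonal or equivalent.*

*Proof.* Suppose that $\lambda_n'/\lambda_n$ tends to $0$ or $\infty$, or that $\lambda_n|\xi_n-\xi_n'|\to\infty$. Then for $\chi,\chi'\in\mathcal D$,
$$|\langle T_n\chi,T_n'\chi'\rangle|\le\int|\widehat{g_n\chi}|\,|\widehat{g_n'\chi'}|\to0.$$
Otherwise we may assume that $\lambda_n'/\lambda_n$ and $\lambda_n(\xi_n'-\xi_n)$ have finite limits, the first one nonzero. By (3.1),
$$T_n^{-1}T_n'=e^{-iy_n\cdot D}e^{-i\tau_n\omega_n(D)}h_n$$
for some $y_n,\tau_n$. Here $h_n$ consists of a dilation, a modulation and a constant phase, and converges strongly to a unitary operator along a subsequence. If $|\tau_n|\to\infty$, orthogonality follows from (3.2). It also holds if $\tau_n$ is bounded and $|y_n|\to\infty$. In the remaining case the frames are equivalent along a subsequence. ∎

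**Lemma 3.3** (Inverse inequalities). *Let $\|\zeta_n\|_2\le A$ and $\varepsilon>0$. Suppose that one of the following holds for all $n$.*

*(a) ($L^2$-track) $\|\mathcal U\zeta_n\|_{L^{q_0}(\mathbb R^{1+d})}\ge\varepsilon$.*

*(b) ($\dot H^1$-track) $M_n^{-(d-2)/2}|P_{M_n}\mathcal U\zeta_n(t_n,x_n)|\ge\varepsilon$ for some $M_n,t_n,x_n$.*

*Then along a subsequence there is a frame with $T_n^{-1}\zeta_n\rightharpoonup\phi$ and $\|\phi\|_2\ge c(A,\varepsilon)>0$.*

*Proof.* (a) By (1.6), the frequencies outside $[-R,R)^d$ contribute $O(AR^{-1/2})$ to the norm. Fix $R=R(A,\varepsilon)$ large and apply Lemma 3.1 to the rest. We get cubes $C_n\subset[-R,R)^d$, with centre $\xi_n$ and side $1/\lambda_n\le1$, and points $(t_n,x_n)$ such that
$$\lambda_n^{d/2}|\mathcal U(\zeta_n)_{C_n}(t_n,x_n)|\ge c.$$
The left side equals $|\langle T_n^{-1}\zeta_n,\chi_n\rangle|$, where $\hat\chi_n=(2\pi)^{-d/2}\langle\xi_n+\eta/\lambda_n\rangle^{-1}1_{[-1/2,1/2)^d}$.

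(b) Take $\lambda_n=1/M_n$ and $\xi_n=0$. The given quantity equals $|\langle T_n^{-1}\zeta_n,\chi_n\rangle|$, where $\hat\chi_n$ is the rescaled Littlewood–Paley symbol times $(2\pi)^{-d/2}(\lambda_n^2+|\eta|^2)^{-1/2}$.

In both cases $\|\chi_n\|_2\lesssim1$ and $\chi_n$ converges in $L^2$ along a subsequence. This proves the claim if $\lambda_n\to\infty$ or $\lambda_n\to0$. Otherwise $\lambda_n$ and $\xi_n$ are constant along a subsequence. We then absorb them into $\chi$ and use a frame of type $1$. ∎

**Lemma 3.4** (Double track profile decomposition). *Let $\|\zeta_n\|_2\le A$ and $\varepsilon>0$. Along a subsequence there are pairwise orthogonal frames $T^1_n,\dots,T^J_n$, with $J\le J(A,\varepsilon)$, such that*
$$(T_n^j)^{-1}\zeta_n\rightharpoonup\phi^j,\qquad\zeta_n=\sum_{j\le J}T_n^j\phi^j+r_n,\qquad\limsup_n\|\mathcal Ur_n\|_{X(\mathbb R)}\le\varepsilon.$$

*Proof.* Let $r_n^0=\zeta_n$. Suppose that $r_n^k$ has been constructed, with $(T_n^j)^{-1}r_n^k\rightharpoonup0$ for $j\le k$. If the last inequality holds for $r_n^k$, we stop. Otherwise, as in [19], we pass to a subsequence and select the larger of the two norms that make up $X$. If it is the $L^{q_0}$-norm, we apply Lemma 3.3 (a). If it is the $L^{q_2}$-norm, then (2.1) allows us to apply Lemma 3.3 (b).

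Either way we obtain a frame with $(T_n^{k+1})^{-1}r_n^k\rightharpoonup\phi^{k+1}$ and $\|\phi^{k+1}\|_2\ge c(A,\varepsilon)$. This frame is not equivalent to an earlier one. By Lemma 3.2 we may take it orthogonal to all of them, and then $\phi^{k+1}$ is also the weak limit of $(T_n^{k+1})^{-1}\zeta_n$.

The new remainder $r_n^{k+1}=r_n^k-T_n^{k+1}\phi^{k+1}$ satisfies the induction hypothesis, and
$$\|r_n^{k+1}\|_2^2=\|r_n^k\|_2^2-\|\phi^{k+1}\|_2^2+o(1).$$
So the process stops after at most $A^2/c^2$ steps. ∎

## 4. Scattering below the threshold

In this section $m>0$, and $\mathcal A=\{z\in L^2:\mathcal E(z)<m,\ \mathcal I(u)<m\}$. We use the convention $\ell/\infty=0$.

### 4.1. Variational estimates

The definitions give
$$\mathcal E=\tfrac12\|u_t\|_2^2+\tfrac12\Big(\|\nabla u\|_2^2-\int\Gamma(u)\Big)+\mathcal I(u),\qquad\mathcal K(u)\ge\|\nabla u\|_2^2-\int\Gamma(u),\tag{4.1}$$
with equality in the second relation if $H\ge0$. By (F1) and (F2), for $G\in\{F,H_+\}$ and every $\varepsilon>0$,
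$$\big|G(s)-c_G|s|^{2^*}\big|\le\varepsilon|s|^{2^*}+C_\varepsilon|s|^{2_*},\qquad c_F=\frac b{2^*},\quad c_{H_+}=\frac{\max(b,0)}d.\tag{4.2}$$

**Lemma 4.1.** *(i) For all $\phi\in H^1$,*
$$\int\Gamma(\phi)\le(\mathcal I(\phi)/m)^{2/d}\|\nabla\phi\|_2^2.\tag{4.3}$$

*(ii) If $\mathcal I(u)\le\ell<m$ and $\delta=1-(\ell/m)^{2/d}$, then*
$$\mathcal I(u)\le\mathcal E(z),\qquad\tfrac\delta2\|z\|_2^2\le\mathcal E(z),\qquad\mathcal K(u)\ge\delta\|\nabla u\|_2^2.\tag{4.4}$$

*(iii) Along a solution with $\mathcal E<m$, the quantity $\mathcal I(u(t))-m$ never vanishes. In particular, $\mathcal A$ is invariant under the flow.*

*(iv) If $a:=\max(a_+,a_-)>0$, then $m\le\frac12a^{-d/2}\|Q\|_2^2$. If $b>0$, then $m\le\frac1d\|\nabla W_b\|_2^2=\frac bd\|W_b\|_{2^*}^{2^*}$.*

*Proof.* If $\int\Gamma(\phi)>0$, define $\mu$ by $\mu^2\int\Gamma(\phi)=\|\nabla\phi\|_2^2$. Then $\phi(\cdot/\mu)$ is admissible in (1.4), so $m\le\mu^d\mathcal I(\phi)$. This is (4.3). Part (ii) follows from (4.1). The same formula shows that $\mathcal I(u)=m$ implies $\mathcal E\ge m$, which gives (iii).

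For (iv), fix $\theta>1$ and take $\phi=\pm\theta a^{-d/4}\lambda^{d/2}Q(\lambda x)$, with the sign for which $a_\pm=a$. Let $\lambda\to0$. Then $\Gamma(\phi)=(\frac{d}{d+2}a+o(1))|\phi|^{2_*}$. Since $\|\nabla Q\|_2^2=\frac d{d+2}\|Q\|_{2_*}^{2_*}$, the function $\phi$ is admissible for small $\lambda$. Moreover $\mathcal I(\phi)\to\frac12\theta^2a^{-d/2}\|Q\|_2^2$.

If $b>0$, take $\varphi\in C_c^\infty$ close to $\theta W_b$ in $\dot H^1$, and $\phi=\lambda^{(d-2)/2}\varphi(\lambda x)$ with $\lambda\to\infty$. By (4.2),
$$\int\Gamma(\phi)\to b\|\varphi\|_{2^*}^{2^*}>\|\nabla\varphi\|_2^2,\qquad\mathcal I(\phi)\to\tfrac bd\|\varphi\|_{2^*}^{2^*}.$$
In both cases we conclude by letting $\theta\to1$. ∎

**Lemma 4.2.** *Let $z_n\in\mathcal A$ with $\mathcal E(z_n)\to E<m$, and suppose that $g_n^{-1}z_n\rightharpoonup\psi$ in some frame.*

- *In type $1$, we have $\psi\in\mathcal A$ and $\mathcal E(\psi)\le E$. If $\mathcal E(\psi)=E$, the convergence is strong.*
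- *In type $0$, put $V=\operatorname{Re}|\nabla|^{-1}\psi$. Then $\mathcal E^*(\psi):=\frac12\|\psi\|_2^2-\frac b{2^*}\|V\|_{2^*}^{2^*}\le E$ and $\frac bd\|V\|_{2^*}^{2^*}\le E$.*
- *In type $\infty$, we have $\frac12\|\psi\|_2^2\le E$.*

*Proof.* The sequence $z_n$ is bounded by (4.4). We split $z_n=z_n'+z_n''$, with corresponding splitting $u_n=u_n'+u_n''$. In types $0$ and $1$ let $z_n'=g_n\psi$. In type $\infty$ fix $R$, and let $z_n'$ be the Fourier projection of $z_n$ onto the union of the balls $|\xi\pm\xi_n|\le R/\lambda_n$. This projection commutes with complex conjugation. We claim that
$$\mathcal E(z_n)=\mathcal E(z_n')+\mathcal E(z_n'')+o(1),\qquad\mathcal I(u_n)=\mathcal I(u_n')+\mathcal I(u_n'')+o(1).\tag{4.5}$$
The quadratic terms split by orthogonality or by weak convergence; in type $0$ one also uses $\|u_n'\|_2\to0$. For $G\in\{F,H_+\}$, (F1) gives
$$|G(s+t)-G(s)-G(t)|\lesssim\sum_{p\in\{2_*,2^*\}}\big(|s|^{p-1}|t|+|s||t|^{p-1}\big).$$
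With $s=u_n'$ and $t=u_n''$, the integral of the right side tends to zero in each type.

- In type $\infty$, $u_n'\to0$ in $L^{2_*}\cap L^{2^*}$ by Bernstein's inequality.
- In type $1$, after translation, $u_n'$ is fixed and $u_n''\rightharpoonup0$ in $H^1$. We apply Rellich's theorem.
- In type $0$, $u_n'\to0$ in $L^{2_*}$. For $p=2^*$ we use the $\dot H^1$-invariant rescaling, after which $u_n'\to V$ and $u_n''\rightharpoonup0$ in $\dot H^1$.

This proves (4.5). Since $\mathcal I(u_n)\le E+o(1)$, both $\mathcal I(u_n')$ and $\mathcal I(u_n'')$ are at most $E+o(1)$. By (4.4), $\mathcal E(z_n'')\gtrsim\|z_n''\|_2^2$, and hence $\mathcal E(z_n')\le E+o(1)$.

The claims for type $1$ follow. Those for type $0$ follow from (4.2). In type $\infty$ we have $\liminf\mathcal E(z_n')\ge\frac12\|1_{|D|\le R}\psi\|_2^2$, and we let $R\to\infty$. ∎

### 4.2. Large and small scale limits

Let $\overline{\mathbb R}=[-\infty,\infty]$ and
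$$\kappa=\frac{a_++a_-}{4\pi}\int_0^{2\pi}|\cos\theta|^{2_*}d\theta.$$

**Lemma 4.3.** *Let $u_n$ be solutions on $[0,s_n]$ with $\|z_n(0)\|_2\le A$ and $\|u_n\|_{X([0,s_n])}\le K$. Fix a frame with $-t_n/\sigma_n\to\alpha$ and $(s_n-t_n)/\sigma_n\to\beta$ in $\overline{\mathbb R}$. Along a subsequence there is a weakly continuous $\Phi:[\alpha,\beta]\to L^2$ such that*
$$T_n^{-1}Z_n(r_n)\rightharpoonup\Phi(\tau)\quad\text{whenever }r_n\in[0,s_n]\text{ and }(r_n-t_n)/\sigma_n\to\tau.\tag{4.6}$$
*On $(\alpha,\beta)$, the function $\psi(\tau)=e^{-i\tau\omega(D)}\Phi(\tau)$ has the following property.*

- *In type $1$, $\operatorname{Re}\langle\nabla\rangle^{-1}\psi$ lies in $X$ and solves (NLKG), with time derivative $\operatorname{Im}\psi$.*
- *In type $0$, $V=\operatorname{Re}|\nabla|^{-1}\psi$ lies in $L^{q_2}$ and solves (1.3) in distributions, with $V_\tau=\operatorname{Im}\psi$.*
- *In type $\infty$, $w=\psi/\gamma$ lies in $L^{q_0}$ and solves, in distributions,*
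$$i\gamma w_\tau+\tfrac12\big(\Delta-(v\cdot\nabla)^2\big)w+\kappa|w|^{4/d}w=0.\tag{4.7}$$

*Proof.* **Step 1: Weak convergence.** Let $\Phi_n(\tau)=T_n^{-1}Z_n(t_n+\sigma_n\tau)$, extended by constants to $\overline{\mathbb R}$. By (2.4), $\Phi_n$ is bounded in $L^\infty L^2$ and $f(u_n)$ is bounded in $BN$.

Let $\chi\in\mathcal D$, and let $J$ be the time interval corresponding to $[\tau',\tau]$. For $q\in\{q_0,q_1\}$, (3.1) and (3.2) give
$$\|U(t)T_n\chi\|_{L^q(J\times\mathbb R^d)}^q\lesssim_\chi\sigma_n\lambda_n^{-d(q-2)/2}\int_{\tau'}^\tau\langle s\rangle^{-4/3}ds.$$
The factor in front is at most $1$ in types $1$ and $\infty$, and at most $\lambda_n^{-q/2}$ in type $0$. In type $0$, the function $T_n\chi$ has frequencies comparable to $1/\lambda_n$. By (1.7), the corresponding part of $f(u_n)$ is $O(\lambda_n^{1/2})$ in $N$. In all cases (1.5) therefore yields
$$|\langle\Phi_n(\tau)-\Phi_n(\tau'),\chi\rangle|\lesssim_{A,K,\chi}\Big(\int_{\tau'}^\tau\langle s\rangle^{-4/3}ds\Big)^{1/q_1}.$$
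This is equicontinuity on the compact space $\overline{\mathbb R}$, so the Arzelà–Ascoli theorem gives (4.6). Put $\psi_n=e^{-i\tau\omega_n(D)}\Phi_n$. Then $\psi_n(\tau)\rightharpoonup\psi(\tau)$ for finite $\tau$.

**Step 2: Types $0$ and $1$.** The function
$$V_n:=\operatorname{Re}\omega_n(D)^{-1}\psi_n=\lambda_n^{(d-2)/2}u_n(t_n+\lambda_n\tau,x_n+\lambda_ny)$$
is bounded in $L^\infty\dot H^1\cap L^{q_2}$. It satisfies $\partial_\tau V_n=\operatorname{Im}\psi_n$ and
$$\partial_\tau^2V_n-\Delta V_n+\lambda_n^2V_n=\lambda_n^{(d+2)/2}f(\lambda_n^{-(d-2)/2}V_n).$$
By Rellich's theorem, $V_n$ converges in $L^2_{\rm loc}$, and almost everywhere along a subsequence. The right side is $O(1+|V_n|^{2^*-1})$, so it is locally uniformly integrable. By (F2) we can pass to the limit. The space-time bounds follow from Fatou's lemma. In type $1$, Lemma 2.2 shows that the limit is a solution in the sense of Definition 1.8.

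**Step 3: Compactness in type $\infty$.** Put
$$w_n=\langle\xi_n+D/\lambda_n\rangle^{-1}\psi_n=e^{-i\tau\omega_n(D)}T_n^{-1}\langle\nabla\rangle^{-1}Z_n.$$
By (3.1), $u_n=\lambda_n^{-d/2}\operatorname{Re}(e^{i\vartheta_n}w_n)$. By (2.4), $w_n$ is bounded in $L^{q_0}$. We claim that $w_n\to w$ in $L^2_{\rm loc}$.

The phase $\omega_n$ is convex. Since $\xi_n$ is bounded, $|\nabla\omega_n(\eta)|\gtrsim\min(|\eta|,\lambda_n)$. For $L\le\lambda_n$, the region $|\eta|>L$ is thus covered by the $2d$ sets $\{\pm\partial_j\omega_n\gtrsim L\}$. On each of them $\eta_j\mapsto\omega_n$ is injective. We change variables accordingly and use Plancherel's theorem in $\tau$ and the variables $y_k$, $k\ne j$. This gives the local smoothing estimate
$$\|1_{|D|>L}e^{-i\tau\omega_n(D)}\phi\|_{L^2(\mathbb R\times B_R)}\lesssim(R/L)^{1/2}\|\phi\|_2.$$
By (1.6), $\|\int\langle\nabla\rangle^{-1}U(-s)g\,ds\|_2\lesssim\|g\|_N$. Since $q_0',q_1'<2$, the Christ–Kiselev lemma applies to (1.5). It gives
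$$\|1_{|D|>L}w_n\|_{L^2_\tau L^2(B_R)}\lesssim_{A,K}(R/L)^{1/2}.$$
On the other hand, $1_{|D|\le L}w_n\to1_{|D|\le L}w$ pointwise and boundedly. The claim follows, and we may assume convergence almost everywhere.

**Step 4: The equation in type $\infty$.** We have
$$\partial_\tau\psi_n=-i\omega_n(D)\psi_n+i\lambda_n^{2+d/2}e^{-i\vartheta_n}f(u_n).$$
The linear terms converge in distributions, because $0\le\omega_n\le|\eta|^2/2$ and $\omega_n\to\omega$ pointwise.

On $\{|u_n|>1\}$ we have $|f(u_n)|\lesssim|u_n|^{q_2}$. Since $dx\,dt=\lambda_n^{d+2}dy\,d\tau$, this region contributes $O(\lambda_n^{-d/2})$ to the last term in $L^1_{\tau,y}$.

On $\{|u_n|\le1\}$ the last term is $O(|w_n|^{1+4/d})$, so it is bounded in $L^{q_0'}$. Let $f_0(s)=a_\pm|s|^{4/d}s$ for $\pm s\ge0$. By (F2) and Step 3,
$$\lambda_n^{2+d/2}f(u_n)1_{|u_n|\le1}-f_0(\operatorname{Re}(e^{i\vartheta_n}w))\to0$$
almost everywhere, hence in $L^1_{\rm loc}$.

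As in [7], expand $f_0(\cos\theta)=\sum_kc_ke^{ik\theta}$. The series converges absolutely and $c_1=\kappa$. Then
$$e^{-i\vartheta_n}f_0(\operatorname{Re}(e^{i\vartheta_n}w))=|w|^{1+4/d}\sum_kc_ke^{ik\arg w}e^{i(k-1)\vartheta_n}.$$
The function $\vartheta_n$ is affine and $|\partial_\tau\vartheta_n|\to\infty$. By the Riemann–Lebesgue lemma only the term $k=1$ survives in the limit. This proves (4.7). ∎

**Lemma 4.4.** *In Lemma 4.3, assume also that $z_n(0)\in\mathcal A$, $\mathcal E(z_n)\to E<m$ and $\alpha<\beta$, and that the frame has type $0$ or $\infty$. Then $\psi$ is the restriction of a global scattering solution of the limit equation. Moreover,*
$$\|\Phi(\tau)\|_2\le C(E)\|\Phi(\tau')\|_2\qquad\text{for all }\tau,\tau'\in[\alpha,\beta].\tag{4.8}$$

*Proof.* Lemma 4.2 applies to $z_n(t_n+\sigma_n\tau)$ for each $\tau\in(\alpha,\beta)$. In type $\infty$ we first absorb the translation and the constant phase in (3.1).

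*Type $\infty$.* Rotate so that $v$ is parallel to $e_1$. The function $\tilde w(\tau,y)=w(2\gamma\tau,y_1/\gamma,y')$ solves (1.2) with $\nu=2\kappa$, and
$$\|\tilde w\|_2^2=\|\psi\|_2^2/\gamma\le2E<2m.$$
If $\kappa>0$, then $2\kappa<a$, because $\int_0^{2\pi}|\cos\theta|^{2_*}d\theta<\pi$. Lemma 4.1 (iv) then gives $\nu^{d/2}\|\tilde w\|_2^2<\|Q\|_2^2$. So Theorem 1.1 applies in all cases. Solutions of (1.2) in $L^{q_0}$ are unique, and (4.8) follows from conservation of mass.

*Type $0$.* If $b>0$, Lemmas 4.1 (iv) and 4.2 give $\|V\|_{2^*}<\|W_b\|_{2^*}$. The sharp Sobolev inequality then gives $b\|V\|_{2^*}^{2^*}\le\|\nabla V\|_2^2$. For either sign of $b$ we obtain
$$\tfrac1d\|\psi\|_2^2\le\mathcal E^*(\psi)\le E<m.$$
By Lemma 4.1 (iv), Theorem 1.2 applies. It provides a global solution $\tilde V$ with the same data as $V$ at one time.

Locally in time, $V-\tilde V\in L^\infty(L^2\cap L^{2^*})\subset L^{q_1}$. This difference solves a linear wave equation with zero data and a potential in $L^{(d+1)/2}$. The $L^{q_1'}\to L^{q_1}$ Strichartz estimate for the wave equation shows that it vanishes. Now (4.8) follows from conservation of $\mathcal E^*$ and $\mathcal E^*(\psi)\sim_E\|\psi\|_2^2$.

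In both types $\Phi$ is strongly continuous up to the endpoints, so (4.8) holds there too. ∎

### 4.3. Construction of a minimal non-scattering solution

Let $\Lambda(E)$ be the supremum of $\|u\|_X$ over all maximal solutions in $\mathcal A$ with energy at most $E$. Put
$$E_c=\sup\{E<m:\Lambda(E)<\infty\}.$$
By Lemma 2.3 and (4.4), $E_c>0$. Theorem 1.3 (i) is the assertion $E_c=m$. From now on we suppose that $E_c<m$.

**Lemma 4.5** (Palais–Smale condition). *Let $u_n$ be maximal solutions in $\mathcal A$ with $\limsup\mathcal E(u_n)\le E_c$. Suppose that their $X$-norms on $t\ge0$ and on $t\le0$ both tend to infinity. Then $z_n(0,\cdot+x_n)$ converges in $L^2$ along a subsequence, for some $x_n\in\mathbb R^d$.*

*Proof.* Assume that this fails. By (4.4), $\|z_n(t)\|_2\le A$ for some $A$. We may assume that $\mathcal E(u_n)$ converges. Fix a small $\eta>0$. For each $l$ and all large $n$, we can choose times $0=s_n^0<s_n^1<\dots<s_n^l$ with
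$$\|u_n\|_{X(I_n^l)}=\eta,\qquad I_n^l=[s_n^{l-1},s_n^l].$$
We pass to subsequences countably many times and then take a diagonal subsequence. The constants $c,C$ below do not depend on $l$.

**Step 1: The limit in any frame scatters.** Fix a frame. Let $\beta_l=\lim_n(s_n^l-t_n)/\sigma_n$, $\alpha=\beta_0$ and $\beta=\sup_l\beta_l$. Lemma 4.3, applied on each $[0,s_n^l]$, defines $\Phi$ on each $[\alpha,\beta_l]$. We claim that
$$\Phi\text{ extends to a strongly continuous map on }[\alpha,\beta],\quad\text{and}\quad\|\Phi(\tau)\|_2\le C\|\Phi(\alpha)\|_2.\tag{4.9}$$
This is trivial if $\alpha=\beta$. In types $0$ and $\infty$ it follows from Lemma 4.4.

In type $1$, Lemma 4.2 shows that the limit solution $u_\infty$ lies in $\mathcal A$ and has energy at most $E_c$. If its energy is less than $E_c$, it is global and scatters. Then (4.9) follows from conservation of energy and (4.4).

Suppose that its energy equals $E_c$, and fix $\tau_0\in(\alpha,\beta)$. By Lemma 4.2, $z_n(t_n+\tau_0,\cdot+x_n)$ converges strongly. Note that $u_\infty\in X((\alpha,\tau_0])$.

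- If $\alpha=-\infty$, Lemma 2.4 bounds the $X$-norm of $u_n$ on $t\le0$, contrary to the hypothesis.
- If $\alpha$ is finite, $u_\infty$ extends past $\alpha$. Lemma 2.4 then shows that $z_n(0,\cdot+x_n)$ converges, contrary to our assumption.

This proves (4.9).

**Step 2: Each interval carries a bubble.** We claim that for each $l$ there is a frame $T_n^l$ with one of the following properties.

**(A)** $(T_n^l)^{-1}Z_n(s_n^{l-1})\rightharpoonup\phi$, and $\liminf_n\|\mathcal UT_n^l\phi\|_{X(I_n^l)}\ge c$.

**(B)** $(T_n^l)^{-1}\big(Z_n(r_n)-Z_n(s_n^{l-1})\big)\rightharpoonup\phi$ for some $r_n\in I_n^l$, and $\|\phi\|_2\ge c$.

Suppose first that $\|\mathcal UZ_n(s_n^{l-1})\|_{X(I_n^l)}\ge\eta/2$ along a subsequence. Apply Lemma 3.4 with $\varepsilon=\eta/4$. One of the at most $J(A,\eta/4)$ profiles then satisfies (A).

Otherwise consider the Duhamel term
$$R_n(t)=\langle\nabla\rangle^{-1}U(t)\big(Z_n(t)-Z_n(s_n^{l-1})\big).$$
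It has norm at least $\eta/2$ in $X(I_n^l)$. By (1.6) and (2.3), its $L^{q_0}$-norm is at most $C\varpi(\eta)\eta\le\eta/4$. So its $L^{q_2}$-norm is at least $\eta/4$, while its $BS$-norm is bounded by (2.4). Lemma 2.1 gives $M_n$, $x_n$ and $r_n\in I_n^l$ with
$$M_n^{-(d-2)/2}|P_{M_n}R_n(r_n,x_n)|\ge c.$$
Now Lemma 3.3 (b) gives (B).

**Step 3: There are finitely many frames.** In both cases the limit $\Phi$ in the frame $T_n^l$ has norm at least $c$ at some time; in case (A) we use (2.2). By (4.9), the weak limit of $(T_n^l)^{-1}z_n(0)$ has norm at least $c$ as well.

By Bessel's inequality, a family of pairwise orthogonal frames among the $T^l_n$ has at most $A^2/c^2$ members. Take a maximal such family. By Lemma 3.2, one of its members $T_n$ is equivalent to $T_n^l$ for all $l$ in an infinite set $\mathcal L$. Properties (A) and (B) are preserved under equivalence. They therefore hold with the single frame $T_n$ for all $l\in\mathcal L$.

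**Step 4: Conclusion.** Let $\Phi$, $\beta_l$ and $\beta$ belong to the frame $T_n$. By (4.9),
$$\sup_{\tau\in[\beta_{l-1},\beta]}\|\Phi(\tau)-\Phi(\beta)\|_2\to0\quad\text{as }l\to\infty.$$
By (4.6), (B) fails for large $l$. So (A) holds with $\phi=\Phi(\beta_{l-1})$ for all large $l\in\mathcal L$. By (2.2),
$$\liminf_n\|\mathcal UT_n\Phi(\beta)\|_{X(I_n^l)}\ge c/2$$
for infinitely many $l$. The intervals $I_n^l$ have disjoint interiors, and hence $\|\mathcal UT_n\Phi(\beta)\|_{X(\mathbb R)}\to\infty$. This contradicts (2.2). ∎

**Lemma 4.6.** *There is a global solution $u_c$ in $\mathcal A$ with energy $E_c$ and infinite $X$-norm in both time directions. There is also a Lipschitz function $x(t)$ such that $\{z_c(t,\cdot+x(t)):t\in\mathbb R\}$ is precompact in $L^2$. Moreover, for some $T,c>0$,*
$$\int_t^{t+T}\|\nabla u_c(s)\|_2^2\,ds\ge c\quad\text{for all }t.\tag{4.10}$$

*Proof.* Choose solutions in $\mathcal A$ with energies at most $E_c+1/n$ and $X$-norms tending to infinity. After time translations, Lemma 4.5 applies. By Lemma 2.4, the solution $u_c$ with the limiting datum has infinite norm in both directions. Its energy is therefore $E_c$.

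Lemma 4.5 also applies to any sequence of time translates of $u_c$. Let $x_t$ maximize $\|z_c(t)\|_{L^2(B(x,1))}$ over $x$. It follows that the functions $z_c(t,\cdot+x_t)$ lie in a compact set $\mathcal C\not\ni0$. Solutions with data in $\mathcal C$ exist on a common interval $[-T,T]$, so $u_c$ is global.

By Lemma 2.4, the image of $\mathcal C\times[0,T]$ under the flow is compact, and it does not contain $0$. Hence $|x_{(k+1)T}-x_{kT}|$ is bounded uniformly in $k\in\mathbb Z$. We take for $x(t)$ the piecewise linear interpolation of the points $x_{kT}$. Finally, $\int_0^T\|\nabla u\|_2^2\,ds$ is a positive continuous function of the datum on $\mathcal C$. This gives (4.10). ∎

### 4.4. Exclusion of the minimal solution

**Lemma 4.7.** *The momentum of $u_c$ is zero.*

*Proof.* Let $u$ be a nonzero solution in $\mathcal A$ with finite $X(\mathbb R)$-norm. Then $u=u^-+\mathcal Rf(u)$. Here $u^-=\operatorname{Re}\mathcal UZ(-\infty)$, and $\mathcal R:N\to S$ is the retarded solution operator of the linear equation. Free waves tend to zero in $L^{2_*}\cap L^{2^*}$ as $|t|\to\infty$. Hence
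$$(\mathcal E,\mathcal P)=\frac12\int(\langle\xi\rangle,\xi)\,|\widehat{Z(-\infty)}|^2\,\frac{d\xi}{\langle\xi\rangle}.$$
The measure $d\xi/\langle\xi\rangle$ is Lorentz invariant. So there is a boost $L$ such that the free wave $u^-\circ L$ has free energy $\tilde E=(\mathcal E^2-|\mathcal P|^2)^{1/2}$.

The function $\tilde u=u\circ L$ has the same $X(\mathbb R)$-norm as $u$. Since $\mathcal R$ commutes with $L$, we have $\tilde u=u^-\circ L+\mathcal Rf(\tilde u)$. By Lemma 2.2 with $t_0=-\infty$, $\tilde u$ is a solution. Letting $t\to-\infty$, we see that its energy is $\tilde E$ and that $\limsup\mathcal I(\tilde u(t))\le\tilde E<m$. Thus $\tilde u$ lies in $\mathcal A$, and
$$\|u\|_{X(\mathbb R)}\le\Lambda\big((\mathcal E^2-|\mathcal P|^2)^{1/2}\big).\tag{4.11}$$

Suppose now that $\mathcal P(u_c)\ne0$. Then $\partial_tu_c(0)\ne0$. For $0<\theta<1$, the datum $(u_c(0),\theta\partial_tu_c(0))$ lies in $\mathcal A$ and has energy below $E_c$, so (4.11) applies to it. As $\theta\to1$, the argument of $\Lambda$ stays below a fixed $E_1<E_c$. Lemma 2.4 on compact time intervals gives $\|u_c\|_{X(\mathbb R)}\le\Lambda(E_1)<\infty$, a contradiction. ∎

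*Proof of Theorem 1.3 (i).* Write $u=u_c$ and $y=x-x(t)$. Let $\chi\in C_c^\infty$ equal $1$ on the unit ball, and define
$$\mathcal V_R(t)=\int\chi(y/R)\,u_t\Big(y\cdot\nabla u+\frac d2u\Big)dx.$$
Then $|\mathcal V_R|\lesssim R$ for $R\ge1$. Integration by parts gives, for almost every $t$,
$$\mathcal V_R'=-\mathcal K(u)+\dot x\cdot\mathcal P+O\Big((1+|\dot x|)\int_{|y|\ge R}u_t^2+|\nabla u|^2+u^2+|u|^{2^*}\,dx\Big).$$
The second term vanishes by Lemma 4.7. By Lemma 4.6, the error tends to zero as $R\to\infty$, uniformly in $t$. By (4.4) and (4.10), for a fixed large $R$ we get
$$\mathcal V_R(t+T)-\mathcal V_R(t)\le-\delta c/2\quad\text{for all }t.$$
This contradicts the boundedness of $\mathcal V_R$. Hence $E_c=m$. ∎

## 5. Blow-up and the four regimes

*Proof of Theorem 1.3 (ii).* We use the concavity argument of [22]. By Lemma 4.1 (iii), $\rho=\mathcal I(u(t))/m>1$ for all $t$. By (4.1) and (4.3),
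$$\tfrac12(\rho^{2/d}-1)\|\nabla u\|_2^2\ge\mathcal I(u)-\mathcal E>m(\rho-1).$$
Since $\rho^{2/d}-1\le\frac2d(\rho-1)$, we obtain $\|\nabla u\|_2^2>dm$.

Let $M(t)=\|u(t)\|_2^2$. Using $sf=2_*F+\frac4dH$ and $H=H_+$, we compute
$$\tfrac12M''=\big(2+\tfrac2d\big)\|u_t\|_2^2+\tfrac2d\|\nabla u\|_2^2+\tfrac4d\mathcal I(u)-2_*\mathcal E\ge\big(2+\tfrac2d\big)\|u_t\|_2^2+2_*(m-\mathcal E).$$
In particular $MM''\ge(1+\frac1d)(M')^2$. If $u$ were global forward in time, $M'$ would eventually be positive. Then $M^{-1/d}$ would be positive, concave and strictly decreasing on a half-line, which is impossible. The backward direction is the same. ∎

*Proof of Proposition 1.4.* (i) The function $F(s)/s^2$ tends to $0$ at $s=0$ and is nonincreasing in $|s|$ on each half-line. So $F\le0$, and $\Gamma=\max\{2F,\frac d2(sf-2F)\}\le0$. No function is admissible in (1.4).

(ii) The constraint in (1.4) now reads $\mathcal K(\phi)\le0$. A dilation $\phi(\cdot/\mu)$ with $\mu\le1$ achieves $\mathcal K=0$ without increasing $\mathcal I$. Since $\mathcal E(\phi,0)=\frac12\mathcal K(\phi)+\mathcal I(\phi)$, the formula for $m$ follows. If $\mathcal I(u_0)<m$, then $\mathcal K(u_0)\ge0$ by (4.4). Conversely, $\mathcal K(u_0)\ge0$ gives $\mathcal I(u_0)\le\mathcal E<m$.

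(iii) By (F1), $(H_+(s)/s^2)^{d/2}\lesssim s^2+H_+(s)$. The hypothesis, together with the Hölder and Sobolev inequalities, gives
$$\int\Gamma(\phi)\le C\int\big(|\phi|^{2_*}+H_+(\phi)\big)\lesssim\mathcal I(\phi)^{2/d}\|\nabla\phi\|_2^2.$$
So admissible functions satisfy $\mathcal I\gtrsim1$. In the cases listed, for large $|s|$ we have either $F\le C|s|^{2_*}$ or $F\sim H$. Hence the hypothesis holds. ∎

*Proof of Theorem 1.5.* For (1.1) we have $H=\frac{\mu_2}d|s|^{2^*}$, $a_\pm=\mu_1$ and $b=\mu_2$. Regime 1 follows from Proposition 1.4 (i) and Theorem 1.3.

In regime 2, $\mathcal I(\phi)=\frac12\|\phi\|_2^2$ and $\Gamma\le\frac d{d+2}|s|^{2_*}$. Weinstein's inequality [28],
$$\tfrac d{d+2}\|\phi\|_{2_*}^{2_*}\le(\|\phi\|_2/\|Q\|_2)^{4/d}\|\nabla\phi\|_2^2,$$
gives $m\ge\frac12\|Q\|_2^2$. Equality holds by Lemma 4.1 (iv), and Theorem 1.3 applies. The same computation gives the value of $m$ in Remark 1.6.

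In regime 3, $\Gamma\le|s|^{2^*}$. By the sharp Sobolev inequality, admissible functions satisfy $\|\phi\|_{2^*}\ge\|W\|_{2^*}$. So $m\ge\frac1d\|\nabla W\|_2^2$, and equality holds by Lemma 4.1 (iv). The bounds in regime 4 follow from the same lemma and Proposition 1.4 (iii). The dichotomy follows from Theorem 1.3 and Proposition 1.4 (ii).

It remains to prove optimality when $\mu_2=1$. Take $\phi_n\neq0$ with $\mathcal K(\phi_n)=0$ and $\mathcal I(\phi_n)\to m$. The numbers $B_n=\|\phi_n\|_{2^*}^{2^*}$ are bounded. For $\phi_n^\lambda=\lambda^{d/2}\phi_n(\lambda\,\cdot)$ we have
$$\mathcal I(\phi_n^\lambda)=\tfrac12\|\phi_n\|_2^2+\frac{\lambda^{2^*}}dB_n,\qquad\mathcal E(\phi_n^\lambda,0)=\tfrac12\|\phi_n\|_2^2+\Big(\frac{\lambda^2}2-\frac{\lambda^{2^*}}{2^*}\Big)B_n.$$
Given $\varepsilon>0$, define $\lambda_n$ by $(\lambda_n^{2^*}-1)B_n=d\varepsilon$. Then $\inf\lambda_n>1$ and $\mathcal I(\phi_n^{\lambda_n})\to m+\varepsilon$. Moreover,
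$$\mathcal E(\phi_n^{\lambda_n},0)=m+o(1)-d\varepsilon\Big(\frac1{2^*}-\frac{\lambda_n^2-1}{2(\lambda_n^{2^*}-1)}\Big).$$
The bracket is bounded below by a positive constant. For large $n$ we thus have data with $\mathcal E<m<\mathcal I<m+2\varepsilon$. The corresponding solutions blow up by Theorem 1.3 (ii). ∎
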